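\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title[Composition operators between Beurling--Sobolev spaces]{Composition operators between Beurling--Sobolev spaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\varphi$ be a self-map of the unit disk that is holomorphic across the unit circle. Charpentier and Zarouf determined all $p,q\in[1,\infty]$ for which $f\mapsto f\circ\varphi$ is bounded from $\ell^p_a$ to $\ell^q_a$. We give a short, self-contained proof of their theorem. Sufficiency follows from an $L^2$ estimate that applies equally to the rows and the columns of the matrix $(\widehat{\varphi^n}(k))$. Necessity follows from two test vectors, without any asymptotic expansion. We also show that slowly oscillating weights do not change the answer, for any pair $(p,q)$.
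\end{abstract}

\maketitle

\section{Introduction, main results and outline of the proofs}

Let $\D$ be the open unit disk. By a \emph{symbol} we mean a nonconstant map $\varphi:\D\to\D$ that is holomorphic in a neighborhood of $\overline\D$. For $p\in[1,\infty]$, the Beurling--Sobolev space $\ell^p_a$ consists of the functions $f=\sum_{n\ge0}f_nz^n$ with $\|f\|_p:=\|(f_n)\|_{\ell^p}<\infty$. The composition operator $C_\varphi f=f\circ\varphi$ acts on Taylor coefficients through the transpose of
\[
A_\varphi=\big(\widehat{\varphi^n}(k)\big)_{n,k\ge0},
\]
where $n$ indexes the rows and $k$ the columns.

By Littlewood's subordination principle, $C_\varphi$ is always bounded on $\ell^2_a$. Newman \cite{New} found the symbols for which it is bounded on $\ell^1_a$. Blyudze and Shimorin \cite{BS} settled the case $\ell^1_a\to\ell^q_a$ by estimating the rows of $A_\varphi$. Lef\`evre, Li, Queff\'elec and Rodr\'iguez-Piazza \cite{LLQR2} showed that, for $p\ne2$, rotations are the only automorphisms that act boundedly on $\ell^p_a$. The problem was solved for all $p$ and $q$ by Charpentier and Zarouf \cite{CZ}.

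The answer depends on how $\varphi$ touches the unit circle. Put
\[
\Phi(t)=\varphi(e^{it})\quad\text{and}\quad J_\varphi=\{\theta\in[0,2\pi):|\Phi(\theta)|=1\}.
\]
For $\theta\in J_\varphi$, expand $\log\Phi(\theta+t)=\sum_{j\ge0}c_jt^j$ near $t=0$, and let
\[
r(\theta)=\inf\{j\ge2:c_j\ne0\},\qquad \sigma(\theta)=\inf\{j\ge2:\Re c_j\ne0\},
\]
with $\inf\emptyset=\infty$. Thus $r(\theta)\le\sigma(\theta)$. Our purpose is to give a simple proof of the following result.

\begin{thm}[Theorem 1.7 in \cite{CZ}]\label{main}
Let $\varphi$ be a symbol, let $p,q\in[1,\infty]$, and consider $C_\varphi:\ell^p_a\to\ell^q_a$.
\begin{enumerate}
\item If $J_\varphi=\emptyset$, in particular if $\varphi=\mu z^m$ with $|\mu|<1$, then $C_\varphi$ is bounded.
\item If $\varphi=\mu z^m$ with $|\mu|=1$, then $C_\varphi$ is bounded if and only if $p\le q$.
\item If $\varphi$ is a finite Blaschke product other than a monomial, then $C_\varphi$ is bounded if and only if $p\le2\le q$.
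\item In all remaining cases, let $D=\max_{\theta\in J_\varphi}(\sigma(\theta)-r(\theta))$. Then $C_\varphi$ is bounded if and only if
\begin{equation}\label{cond}
\frac{D+1}p-\frac1q-\frac D2\ge0\quad\text{and}\quad\frac1p-\frac{D+1}q+\frac D2\ge0 .
\end{equation}
\end{enumerate}
\end{thm}

The other unweighted boundedness criteria of \cite{CZ} are special cases. For $(p,q)=(1,s)$ and for $(p,q)=(s',\infty)$, condition \eqref{cond} reduces to $(D+1)(\frac1s-\frac12)\le\frac12$. Together with (3), this gives the criterion of \cite{BS} and \cite[Theorem 1.2]{CZ}. For $p=q$, condition \eqref{cond} says that $p=2$ or $D=0$, which gives \cite[Corollary 1.5 and Theorem 1.6]{CZ}.

A positive sequence $w=(w_n)_{n\ge0}$ is \emph{slowly oscillating} if, for each $L>1$, the ratio $w_k/w_n$ is bounded above and away from zero for $n/L\le k\le Ln$. Let $\ell^p_a(w)$ be the space defined by the norm $\|(f_nw_n)\|_{\ell^p}$. The next statement is proved in \cite[Section 5]{CZ} when $p=q$.

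\begin{thm}\label{weighted}
Let $\varphi$ be a symbol, let $w$ be slowly oscillating and let $p,q\in[1,\infty]$. Then $C_\varphi:\ell^p_a(w)\to\ell^q_a(w)$ is bounded if and only if $C_\varphi:\ell^p_a\to\ell^q_a$ is bounded.
\end{thm}

The proof of Theorem~\ref{main} in \cite{CZ} has three substantial parts. The row estimates are imported from \cite{BS}. The column estimates come from pointwise bounds for oscillatory integrals in several regimes. The lower bounds use Fedoryuk's uniform stationary phase theorem, with separate arguments for Blaschke products and for $D=0$. We replace these parts with two observations.

For the upper bounds, Littlewood's principle shows that the columns of any matrix $(\widehat{h\Phi^n}(k))_{n\ge N}$ satisfy the $\ell^2$ bound that Parseval's identity gives for its rows (Lemma~\ref{lines}). One differentiation and H\"older's inequality then estimate rows and columns together. No oscillatory integral has to be bounded, and the cases $r=\sigma$ and $r<\sigma$ need not be separated.

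For the lower bounds, the phases of the matrix entries are not needed. A sequence with large $\ell^2$ norm and small entries has large $\ell^s$ norm for $s<2$. We obtain one such sequence from a shifted Cauchy kernel and another by the pigeonhole principle. This argument covers Blaschke products and the cases $D=0$ and $D>0$ at once.

Several ingredients are borrowed. The H\"older step is the proof of the Carlson--Beurling inequality. It is classical to bound norms of powers of a function from above by that inequality, and from below by Parseval's identity and van der Corput's lemma; see \cite{BT,BTW}, and \cite{Kah,Hed} for earlier work on such norms. These methods concern the rows of $A_\varphi$, and our contribution is to make them work for the columns and for the operator itself. From \cite{CZ} we keep the Cauchy estimates, the localization to an arc of size $N^{-1/\sigma}$ next to a contact point, and the final interpolation. The case $h=1$, $N=0$ of Lemma~\ref{lines} is also used there.

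Beyond elementary complex and Fourier analysis, we use only two theorems without proof. The first is Littlewood's inequality \cite[Chapter 1]{Sha},
\begin{equation}\label{littlewood}
\|f\circ\varphi\|_2^2\le\frac{1+|\varphi(0)|}{1-|\varphi(0)|}\,\|f\|_2^2,\qquad f\in\ell^2_a.
\end{equation}
The second is the Riesz--Thorin theorem \cite[Theorem 1.1.1]{BL}: the $\ell^p\to\ell^q$ norm of a finite complex matrix is a logarithmically convex function of $(1/p,1/q)\in[0,1]^2$.

Section~\ref{sec-prelim} collects four elementary lemmas. The conditions in Theorem~\ref{main} are shown to be sufficient in Section~\ref{sec-upper} and necessary in Section~\ref{sec-lower}. Theorem~\ref{weighted} is proved in Section~\ref{sec-weights}.

\begin{notation}
We write $s'$ for the exponent conjugate to $s$, and $1/\infty=0$. For a $2\pi$-periodic function $h$, the coefficients $\widehat h(k)$ and the norm $\|h\|_{L^2}$ refer to the measure $dt/2\pi$. The $\ell^s$ norm of a sequence $v$ is $\|v\|_s$. Constants implied by $\lesssim$ and $\asymp$ may depend on $\varphi$, the exponents and the weight, but not on $n,k,m,N$. We always put
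\[
x=\frac1p-\frac12,\qquad y=\frac1q-\frac12,
\]
so that \eqref{cond} becomes
\begin{equation}\label{condxy}
y\le(D+1)x\quad\text{and}\quad(D+1)y\le x.
\end{equation}
\end{notation}

\section{Preliminary results}\label{sec-prelim}

Let $\varphi$ be a symbol. If $f$ is holomorphic in $\D$, then $\sum f_n\varphi^n$ converges locally uniformly in $\D$, so the $k$th Taylor coefficient of $f\circ\varphi$ is $\sum_nf_n\widehat{\varphi^n}(k)$. Hence the norm of $C_\varphi:\ell^p_a\to\ell^q_a$ is the supremum of the $\ell^p\to\ell^q$ norms of the finite sections of $A_\varphi^t$. We may therefore use duality and interpolation for all exponents, including $\infty$. In particular, the norm of $C_\varphi:\ell^1_a\to\ell^s_a$ is the supremum of the $\ell^s$ norms of the rows of $A_\varphi$, and that of $C_\varphi:\ell^{s'}_a\to\ell^\infty_a$ is the supremum of the $\ell^s$ norms of its columns.

The first lemma confines the matrix to a sector; compare \cite[Lemma 2.1]{CZ}.

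\begin{lem}\label{sector}
There are $c>0$ and an integer $L\ge2$ such that $|\widehat{\varphi^n}(k)|\le e^{-c(n+k)}$ whenever $(n,k)$ lies outside
\[
S=\{(n,k):n\ge1,\ n/L\le k\le Ln\}.
\]
\end{lem}

\begin{proof}
Fix $R>1$ such that $\varphi$ is holomorphic near $\{|z|\le R\}$, and let $M(\rho)=\max_{|z|=\rho}|\varphi(z)|$. Cauchy's inequality gives
\begin{equation}\label{cauchy}
|\widehat{\varphi^n}(k)|\le M(\rho)^n\rho^{-k},\qquad 0<\rho\le R.
\end{equation}
If $k>Ln$, the choice $\rho=R$ gives the bound $\big((1+M(R))^{1/L}/R\big)^k$. If $k<n/L$, the choice $\rho=1/2$ gives the bound $\big(2^{1/L}M(1/2)\big)^n$. Both bases are less than $1$ when $L$ is large. The entry at $(0,0)$ equals $1$.
\end{proof}

Next we recall the standard facts about contact points.

\begin{lem}\label{contact}
Suppose that $\varphi$ is not a monomial, and let $\theta\in J_\varphi$. Then $c_1=i\tau$ with $\tau\in\R\setminus\{0\}$, and $r(\theta)<\infty$. If $\varphi$ is a finite Blaschke product, then $\sigma(\theta)=\infty$. Otherwise $J_\varphi$ is finite, $\sigma(\theta)<\infty$, and
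\[
-\log|\Phi(\theta+t)|\asymp|t|^{\sigma(\theta)}\quad\text{for small }|t|.
\]
\end{lem}

\begin{proof}
Since $\log|\Phi|$ attains its maximum $0$ at $\theta$, we have $\Re c_0=\Re c_1=0$. The Schwarz--Pick lemma gives $1-|\varphi(z)|\gtrsim1-|z|$ in $\D$, so $|c_1|=|\varphi'(e^{i\theta})|>0$. If $r(\theta)=\infty$, then $z\varphi'=\tau\varphi$, and comparing Taylor coefficients shows that $\varphi$ is a monomial. Finally, the real-analytic function $1-|\Phi|^2\ge0$ vanishes identically exactly when $\varphi$ is a finite Blaschke product. Otherwise it has finitely many zeros in a period, each of finite order, and its order at $\theta$ is $\sigma(\theta)$.
\end{proof}

The following lemma is the key to the upper bounds.

\begin{lem}\label{lines}
Let $h\in L^2$ and let $N\ge0$ be an integer. Every row and every column of
\[
\big(\widehat{h\Phi^n}(k)\big)_{n\ge N,\ k\in\Z}
\]
has $\ell^2$ norm $\lesssim\|h\Phi^N\|_{L^2}$, with a constant depending only on $\varphi(0)$.
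\end{lem}

\begin{proof}
For the rows, use Parseval's identity and $|\Phi|\le1$. For the $k$th column, let $f$ be a polynomial. By the Cauchy--Schwarz inequality and \eqref{littlewood},
\[
\Big|\sum_{j\ge0}f_j\,\widehat{h\Phi^{N+j}}(k)\Big|
=\Big|\int_{-\pi}^{\pi}h(t)\Phi(t)^Nf(\Phi(t))e^{-ikt}\frac{dt}{2\pi}\Big|
\lesssim\|h\Phi^N\|_{L^2}\|f\|_2.
\]
Take the supremum over $\|f\|_2\le1$.
\end{proof}

For the lower bounds we need van der Corput's second derivative test with a complex phase. The usual proof applies.

\begin{lem}\label{vdc}
Let $G$ be a complex $C^2$ function on a compact interval $I$. Suppose that, for some $\lambda,K>0$ and all $t,u\in I$,
\[
\Re G(t)\le0,\qquad|G''(t)|\le K\lambda,\qquad|G'(t)-G'(u)|\ge\lambda|t-u|.
\]
If $\eta$ is Lipschitz, $|\eta|\le1$ and $\int_I|\eta'|\le2$, then $|\int_I\eta e^G|\le(14+8K)\lambda^{-1/2}$.
\end{lem}

\begin{proof}
Let $t_0$ minimize $|G'|$ on $I$. Then $2|G'(t)|\ge|G'(t)-G'(t_0)|\ge\lambda|t-t_0|$. The set where $|t-t_0|<\lambda^{-1/2}$ contributes at most $2\lambda^{-1/2}$. On each of the at most two remaining intervals, $|G'|\ge\lambda^{1/2}/2$ and
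\[
\int\eta e^G=\Big[\frac{\eta e^G}{G'}\Big]-\int\frac{\eta'e^G}{G'}+\int\frac{\eta G''e^G}{(G')^2}.
\]
In total, the first two terms contribute at most $12\lambda^{-1/2}$, and the third at most $8K\lambda^{-1}\int_{\lambda^{-1/2}}^\infty u^{-2}du=8K\lambda^{-1/2}$.
\end{proof}

\section{Upper bounds for the rows and the columns of $A_\varphi$}\label{sec-upper}

The next proposition recovers the row estimate of \cite{BS} and the column estimate of \cite[Theorem 3.4(1)]{CZ} for symbols that are not Blaschke products.

\begin{prop}\label{upper}
Suppose that $J_\varphi\ne\emptyset$ and that $\varphi$ is not a finite Blaschke product. For $s\in[1,2]$, let
\[
\alpha_s=\max_{\theta\in J_\varphi}\frac1{\sigma(\theta)}\Big[\big(\sigma(\theta)-r(\theta)+1\big)\Big(\frac1s-\frac12\Big)-\frac12\Big].
\]
Then the $m$th row and the $m$th column of $A_\varphi$ have $\ell^s$ norms $\lesssim(m+1)^{\alpha_s}$.
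\end{prop}

\begin{proof}
Let $\Gamma$ be the set of positions $(n,k)$ of the given row or column that lie in $S$. By Lemma~\ref{sector}, the other positions contribute $O(e^{-cm})$. If $m=0$, then $\Gamma$ is empty. For $m\ge1$, put $N=\lceil m/L\rceil$. Then $N\asymp m$, and $N\le n\le L^2N$ on $\Gamma$.

Write $1=\sum_{\theta\in J_\varphi}\chi_\theta$, where $\chi_\theta$ is smooth, $2\pi$-periodic, and vanishes near $J_\varphi\setminus\{\theta\}$. Fix $\theta$ and drop it from the notation. By the triangle inequality, it suffices to estimate the $\ell^s(\Gamma)$ norm of
\[
b(n,k)=\widehat{\chi\Phi^n}(k).
\]
Let $\Psi=\Phi'-i\tau\Phi$. If $|t|\le\pi$ and $\theta+t\in\operatorname{supp}\chi$, then
\[
|\Phi(\theta+t)|\le e^{-a|t|^\sigma}\quad\text{and}\quad|\Psi(\theta+t)|\lesssim|t|^{r-1}
\]
for some $a>0$. For small $t$ this follows from Lemma~\ref{contact} and the definition of $r$, and for the other $t$ from compactness. Put $W=N^{(\sigma-r+1)/\sigma}\ge1$. The substitution $t=N^{-1/\sigma}u$ gives
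\begin{equation}\label{L2}
\|\chi\Phi^N\|_{L^2}+\|\chi'\Phi^N\|_{L^2}\lesssim N^{-\frac1{2\sigma}},\qquad
N\|\chi\Psi\Phi^{N-1}\|_{L^2}\lesssim WN^{-\frac1{2\sigma}}.
\end{equation}
Taking the $k$th Fourier coefficient of $(\chi\Phi^n)'-i\tau n\chi\Phi^n$, we find
\[
i(k-\tau n)\,b(n,k)=\widehat{\chi'\Phi^n}(k)+n\,\widehat{\chi\Psi\Phi^{n-1}}(k).
\]
Apply Lemma~\ref{lines} to $b$ and to the two terms on the right, using $N\le n\le L^2N$ and \eqref{L2}. Whether $\Gamma$ lies in a row or in a column, we obtain
\[
\|\omega b\|_{\ell^2(\Gamma)}\lesssim N^{-\frac1{2\sigma}},\qquad\text{where}\quad\omega(n,k)=1+\frac{|k-\tau n|}W.
\]
Along $\Gamma$, the numbers $k-\tau n$ form an arithmetic progression of step $1$ or $|\tau|>0$. Hence $\sum_\Gamma\omega^{-2}\lesssim W$. As $\omega\ge1$, it follows that $\|1/\omega\|_{\ell^\nu(\Gamma)}\lesssim W^{1/\nu}$ for every $\nu\in[2,\infty]$. H\"older's inequality with $1/\nu=1/s-1/2$ now gives
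\[
\|b\|_{\ell^s(\Gamma)}\le\|1/\omega\|_{\ell^\nu(\Gamma)}\|\omega b\|_{\ell^2(\Gamma)}\lesssim W^{\frac1s-\frac12}N^{-\frac1{2\sigma}}\le N^{\alpha_s}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}: (1), (2), and sufficiency in (3) and (4)]
If $J_\varphi=\emptyset$, then $M(\rho)<1$ for some $\rho>1$. By \eqref{cauchy}, the entries of $A_\varphi$ are absolutely summable, which proves (1). In case (2), $\|C_\varphi f\|_q=\|f\|_q$, so boundedness means that $\ell^p$ embeds in $\ell^q$, that is, $p\le q$. If $p\le2\le q$, then \eqref{littlewood} gives $\|C_\varphi f\|_q\le\|C_\varphi f\|_2\lesssim\|f\|_2\le\|f\|_p$, which is sufficiency in (3).

In case (4), let $\delta=1/(2D+2)$ and $1/s=1/2+\delta$. Then $s\in[1,2]$ and $\alpha_s=0$. The points $(x,y)\in[-\frac12,\frac12]^2$ that satisfy \eqref{condxy} form the convex hull of
\[
(0,0),\qquad(\tfrac12,\delta),\qquad(-\delta,-\tfrac12),\qquad(\tfrac12,-\tfrac12).
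\]
These correspond to $(p,q)=(2,2)$, $(1,s)$, $(s',\infty)$ and $(1,\infty)$. Boundedness holds at the first point by \eqref{littlewood}, at the next two by Proposition~\ref{upper}, and at the last because $|\widehat{\varphi^n}(k)|\le1$. By the Riesz--Thorin theorem it holds on the convex hull.
\end{proof}

\section{Necessary conditions for boundedness}\label{sec-lower}

The following statement includes finite Blaschke products, for which $1/\sigma=0$ and $\kappa=1$.

\begin{prop}\label{lower}
Suppose that $\varphi$ is not a monomial and that $C_\varphi:\ell^p_a\to\ell^q_a$ is bounded. Let $\theta\in J_\varphi$, and put $r=r(\theta)$, $\sigma=\sigma(\theta)$ and $\kappa=1-(r-1)/\sigma$.
\begin{enumerate}
\item If $y\ge0$, then $\kappa y\le x/\sigma$.
\item If $x\le0$, then $y/\sigma\le\kappa x$.
\end{enumerate}
\end{prop}

\begin{proof}
Rotations act isometrically on every $\ell^s_a$, so we may assume that $\theta=0$ and $\varphi(1)=1$. Near $0$, the function $g=\log\Phi$ satisfies $g''(t)=r(r-1)c_rt^{r-2}(1+O(t))$. By this and Lemma~\ref{contact}, we can fix a small $T_0\in(0,1)$ with the following property. For every integer $N\ge1$, if
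\[
T=T_0N^{-1/\sigma}\quad\text{and}\quad W=NT^{r-1}\asymp N^\kappa,
\]
then
\begin{equation}\label{arc}
\Re(g''/c_r)\asymp|g''|\asymp T^{r-2}\quad\text{and}\quad|\Phi|^{2N}\gtrsim1\qquad\text{on }[T,3T].
\end{equation}

Let $\eta$ be the $2\pi$-periodic tent function given on $[-\pi,\pi]$ by
\[
\eta(t)=\max(0,1-|t-2T|/T).
\]
Then $\|\eta\|_{L^2}^2\asymp T$. The numbers $|\widehat\eta(k)|=\frac T{2\pi}\big(\frac{\sin(kT/2)}{kT/2}\big)^2$ are at most $T$. They are the Fourier coefficients of the same tent centered at $0$, so their sum is $1$. Therefore
\begin{equation}\label{tent}
\|\widehat\eta\|_s\le T^{1/s'},\qquad s\in[1,\infty].
\end{equation}

Put $b(n,k)=\widehat{\eta\Phi^n}(k)$. By \eqref{arc}, Lemma~\ref{vdc} applies on $[T,3T]$ to $G(t)=ng(t)-ikt$, with $\lambda\asymp nT^{r-2}$ and $K\asymp1$. Thus
\begin{equation}\label{small}
|b(n,k)|\lesssim(NT^{r-2})^{-1/2}=(T/W)^{1/2},\qquad n\ge N,\ k\in\Z.
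\end{equation}
For $s\in[1,2]$ and any sequence $v$, we have $\|v\|_2^2\le\|v\|_s^s\|v\|_\infty^{2-s}$. Consequently,
\begin{equation}\label{flat}
\|v\|_\infty\lesssim(T/W)^{1/2}\ \text{ and }\ \|v\|_2^2\gtrsim T\quad\Longrightarrow\quad\|v\|_s\gtrsim T^{\frac12}W^{\frac1s-\frac12}.
\end{equation}
We apply this to two sequences.

\medskip
\noindent\emph{The case $y\ge0$, that is, $q\le2$.} Let
\[
f(z)=\frac{Tz^N}{1-(1-T)z}=\sum_{n\ge N}f_nz^n.
\]
The coefficients $f_n$ lie in $[0,T]$ and have sum $1$, so $\|f\|_p\le T^{1/p'}$. Let $v$ be the sequence of Fourier coefficients of $\eta\cdot(f\circ\Phi)$. Since $v(k)=\sum_{n\ge N}f_nb(n,k)$, estimate \eqref{small} gives $\|v\|_\infty\lesssim(T/W)^{1/2}$. On $[T,3T]$ we have $|1-\Phi|\lesssim T$, hence
\[
|f\circ\Phi|\ge\frac{T|\Phi|^N}{T+|1-\Phi|}\gtrsim1.
\]
By Parseval's identity, $\|v\|_2^2\gtrsim T$. Now \eqref{flat}, Young's inequality and \eqref{tent} yield
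\[
T^{\frac12}W^y\lesssim\|v\|_q\le\|\widehat\eta\|_1\|C_\varphi f\|_q\lesssim\|f\|_p\le T^{\frac12-x}.
\]
Thus $N^{\kappa y}\lesssim N^{x/\sigma}$ for all $N$, which proves (1).

\medskip
\noindent\emph{The case $x\le0$, that is, $p'\le2$.} For $N\le n\le2N$, Parseval's identity and \eqref{arc} give $\sum_k|b(n,k)|^2\gtrsim T$, while
\[
\sum_kk^2|b(n,k)|^2=\|(\eta\Phi^n)'\|_{L^2}^2\lesssim(T^{-2}+N^2)T\lesssim N^2T.
\]
Hence $\sum_{|k|\le BN}|b(n,k)|^2\gtrsim T$ for a sufficiently large constant $B$. Sum this over the $N+1$ values of $n$. Since there are only $O(N)$ values of $k$, for one of them the sequence
\[
v=\big(b(n,k)\big)_{N\le n\le2N}
\]
satisfies $\|v\|_2^2\gtrsim T$. By \eqref{small}, we may apply \eqref{flat} to it. On the other hand,
\[
b(n,k)=\sum_{j\ge0}\widehat{\varphi^n}(j)\,\widehat\eta(k-j),
\]
so $v$ is a segment of the image of $(\widehat\eta(k-j))_{j\ge0}$ under $A_\varphi$. By duality, $A_\varphi$ is bounded from $\ell^{q'}$ to $\ell^{p'}$. Using \eqref{tent}, we get
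\[
T^{\frac12}W^{-x}\lesssim\|v\|_{p'}\lesssim\|\widehat\eta\|_{q'}\le T^{\frac12+y}.
\]
Thus $N^{y/\sigma}\lesssim N^{\kappa x}$ for all $N$, which proves (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}: necessity in (3) and (4)]
Suppose that $C_\varphi:\ell^p_a\to\ell^q_a$ is bounded. In case (3), Proposition~\ref{lower} excludes both $y>0$ and $x<0$. Hence $p\le2\le q$.

In case (4), choose $\theta$ with $\sigma-r=D$, so that $\kappa\sigma=D+1$. If $y\ge0$, the proposition gives $(D+1)y\le x$, and then $y\le x\le(D+1)x$. If $x\le0$, it gives $y\le(D+1)x$, and then $(D+1)y\le y\le x$. If $y<0<x$, both inequalities in \eqref{condxy} are obvious. So \eqref{condxy} holds in every case.
\end{proof}

\section{Extension to slowly oscillating weights}\label{sec-weights}

Only Lemma~\ref{sector} is needed here. The idea of combining slow oscillation with decay outside a sector appears for $p=q=2$ in \cite[Section 6]{LLQR1}, and is also used in \cite[Section 5]{CZ}.

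\begin{proof}[Proof of Theorem~\ref{weighted}]
Call a matrix \emph{bounded} if its transpose is bounded from $\ell^p$ to $\ell^q$. We must show that $A_\varphi$ is bounded if and only if $(\widehat{\varphi^n}(k)w_k/w_n)_{n,k\ge0}$ is bounded.

Iterating the slow oscillation condition gives $(n+1)^{-\gamma}\lesssim w_n\lesssim(n+1)^\gamma$ for some $\gamma>0$. By Lemma~\ref{sector}, the entries of both matrices outside $S$ are absolutely summable, so we may replace them by $0$.

For $j\ge0$, let $I_j=[L^j,L^{j+1})$ and $K_j=[L^{j-1},L^{j+2})$. If $(n,k)\in S$ and $n\in I_j$, then $k\in K_j$. Divide the rows of each matrix into three groups, according to the residue of $j$ modulo $3$. A matrix is bounded if and only if the three resulting submatrices are bounded.

Within one residue class, the intervals $K_j$ are disjoint. So the weighted submatrix is obtained from the unweighted one by multiplying each row $n\in I_j$ by $w_{L^j}/w_n$ and each column $k\in K_j$ by $w_k/w_{L^j}$. These factors are bounded above and away from zero, uniformly in $j$, and therefore do not affect boundedness.
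\end{proof}

\end{document}
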